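\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\renewcommand{\P}{\mathbf P}
\renewcommand{\O}{\mathscr O}
\newcommand{\br}{\mathfrak{Br}}
\newcommand{\shom}{\mathscr H\!om}
\newcommand{\cyc}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\coh}{Coh}
\DeclareMathOperator{\quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lems}{Lemma}[subsection]
\newtheorem{thms}[lems]{Theorem}
\newtheorem{props}[lems]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examples}[lems]{Example}
\theoremstyle{remark}
\newtheorem{remarksub}[lems]{Remark}

\title{Remarks on branchvarieties without a polarization}
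\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the branchvarieties with fixed cycle class and Todd class on a proper Artin stack with finite diagonal form a proper stack, provided that the effective cycles in each algebraic equivalence class on the coarse moduli space are bounded. The condition is also necessary if the conclusion is required on the product with a projective line. No tameness, quotient presentation or ample sheaf is assumed. We also show that the irreducible components of the stack of branchvarieties are always proper, while its connected components need not be.
\end{abstract}

\maketitle

\section{Introduction}

Alexeev and Knutson \cite{AK} proved that the branchvarieties of a projective scheme with given degree sequence and Hilbert polynomial form a proper stack. Lieblich \cite{L} extended algebraicity and the existence of limits to separated Deligne-Mumford stacks $Y$. His Theorem 1.4 (see \S3.3 there) states that the connected components are proper if $Y$ has a proper flat cover by a quasi-projective space, or if $Y$ is a tame quotient stack with quasi-projective coarse space. (When $Y$ is not proper one should read ``of finite type,'' as $Y=\A^1$ shows.) Algebraicity is now known much more generally \cite{H2,HR1}, but the published properness theorems that we know of all rest on an ample sheaf. We replace it by a condition on cycles which turns out to be sharp.

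Throughout, $S$ is an excellent Noetherian algebraic space and $Y\to S$ is an Artin stack of finite type with finite diagonal. We write $\pi:Y\to M$ for the coarse moduli space. A \emph{family of branchvarieties} over $T\to S$ is a finite morphism $X\to Y_T$ such that $X\to T$ is proper, flat and finitely presented, with geometrically reduced fibers. These form a stack $\br_{Y/S}$.

For a field $k$ over $S$, let $Z_d(M_k)$ be the $\Q$-vector space with basis the proper integral $d$-dimensional subspaces of $M_k$. Let $B_d(M/S)$ be the quotient of $\bigoplus_kZ_d(M_k)$ by two kinds of relations: a cycle equals its extension to a larger field, and it equals its specialization along a discrete valuation ring over $S$ whenever its closure over that ring is proper. Rational equivalences on proper subspaces hold in $B_*(M/S)$. For $M$ proper over an algebraically closed field, $B_*$ is the usual group of rational cycles modulo algebraic equivalence.

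To measure cycles, partition $M$ into finitely many locally closed subspaces $U_i$ with immersions $U_i\to\P^N_S$. If $k$ is algebraically closed and $Z\subset M_k$ is integral with generic point over $U_i$, let $\deg Z$ be the degree of the closure of $Z\cap(U_i)_k$ in $\P^N_k$. Extend this linearly. By \ref{L:chow}, the choices do not affect the following definition.

\begin{defn}
We say that $M/S$ \emph{has bounded cycle classes} if, for all $d$ and all $\beta\in B_d(M/S)$, the effective $\Z$-cycles of class $\beta$ on the geometric fibers of $M$ have bounded degree.
\end{defn}

We will attach to a branchvariety $X$ two elements of $B_*(M/S)$: the class $b(X)$ of the sum of its irreducible components, and a Todd class $t(X)$. For $Y=\P^n$ they amount to the degree sequence and the Hilbert polynomial. They decompose $\br_{Y/S}$ into open and closed substacks $\br^{b,t}_{Y/S}$.

\begin{thm}\label{T:main}
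If $M/S$ has bounded cycle classes, then each $\br^{b,t}_{Y/S}$ is of finite type over $S$ with finite diagonal. If $Y$ is proper over $S$, the following are equivalent.
\begin{enumerate}
\item $M/S$ has bounded cycle classes.
\item $\br^{b,t}_{Y\times\P^n/S}$ is proper over $S$ for all $n\geq0$ and all $b,t$.
\item $\br^{b,t}_{Y\times\P^1/S}$ is quasi-compact for all $b,t$.
\end{enumerate}
\end{thm}

Thus the stack structure plays no role in the answer. In the proof we show that reduced algebras with bounded cycles embed in a bounded family of sheaves, and then bound the quotients by means of their Todd classes.

\begin{cor}\label{C:cases}
Let $Y$ be proper over $S$. Then $\br_{Y/S}$ is a disjoint union of proper $S$-stacks whenever $M/S$ has bounded cycle classes. This holds in each of the following cases.
\begin{enumerate}
\item $M$ carries an $S$-ample invertible sheaf.
\item $Y$ has a proper flat cover by a quasi-projective $S$-space.
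\item $S$ is the spectrum of an algebraically closed field and $M$ is a normal algebraic space of dimension $2$.
\end{enumerate}
\end{cor}

The first two cases contain Lieblich's theorem. The third includes surfaces with trivial Picard group \cite{Schr}. In \ref{E:ceresa} we apply the corollary to a scheme containing a homologically trivial curve.

One would like to drop the hypothesis on cycles altogether. For irreducible components this is possible, in analogy with Fujiki's theorem on Douady spaces \cite{Fj}. For connected components it is not.

\begin{thm}\label{T:irred}
If $Y$ is proper over $S$, then so is every irreducible component of $\br_{Y/S}$.
\end{thm}

\begin{thm}\label{T:null}
Let $Y$ be a proper algebraic space over an algebraically closed field $k$. If some nonzero effective cycle on $Y$ is algebraically equivalent to zero, then $\br_{Y\times\P^2/k}$ has a connected component which is not quasi-compact.
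\end{thm}

The last theorem applies to Hironaka's smooth proper threefold \cite[Appendix B, 3.4.1]{Ha}. Note that the equivalence in \ref{T:main} concerns the stacks $\br^{b,t}$. We do not know in general whether properness of the \emph{connected components} of all $\br_{Y\times\P^n/S}$ already implies that $M/S$ has bounded cycle classes. Two cases where it does are given in \S\ref{S:examples}.

\section{Boundedness for sheaves with proper support}

The goal of this section is \ref{T:quot}, an extension of Grothendieck's boundedness criterion \cite[Th\'eor\`eme 2.1]{FGA}. The idea of using homological Todd classes in place of Hilbert polynomials is due to Toma \cite{T1,T2}, who works on complex spaces equipped with positive forms.

\subsection{Bounded sets}

The stack $\coh_{Y/S}$ of flat families of coherent sheaves with proper support is algebraic and locally of finite type, with affine diagonal. If $G$ is such a family and $F$ is coherent, the functor of homomorphisms $F\to G$ is affine and of finite type over the base. See \cite[\S2.1]{L}, \cite[Theorem 8.1]{H2} and \cite[Theorem D]{H1}.

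A set of coherent sheaves on geometric fibers of $Y$ is \emph{bounded} if its members occur among the geometric fibers of one coherent sheaf on $Y_T$ with proper support over $T$, where $T$ is of finite type over $S$. After stratifying $T$ we may take this sheaf to be flat. A set is \emph{dominated} if its members are quotients of members of a bounded set. A set of closed substacks is bounded if their structure sheaves are.

We often argue by \emph{spreading out}. By Noetherian induction, a uniform statement about the fibers over $T$ need only be proved when $T$ is integral, and after a dominant base change of finite type. We may therefore make a construction on the geometric generic fiber, extend it over $T$, and assume that its constructible properties hold on all fibers \cite[\S\S8--9]{EGA}.

\begin{lems}\label{L:ops}
\begin{enumerate}
\item Tensor products and direct summands of members of bounded sets are bounded. So are kernels, images and cokernels of maps between members of bounded sets.
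\item A dominated set is bounded if its members have filtrations of bounded length with bounded graded pieces.
\end{enumerate}
\end{lems}
\begin{proof}
The maps in (1) are parametrized by a space of finite type, so (1) follows from generic flatness. For (2), let $W\to F$ be a surjection and $F'\subset F$ a subsheaf, with $W$ and $F/F'$ bounded. Then $\ker(W\to F/F')$ is bounded, and it surjects onto $F'$ with kernel $\ker(W\to F)$. Continuing down the filtration shows that $\ker(W\to F)$ is bounded. Hence so is $F$.
\end{proof}

\begin{lems}\label{L:chow}
A set of proper integral subspaces $Z$ of geometric fibers of $M$ is bounded if and only if $\deg Z$ is bounded. In that case the substacks $\pi^{-1}(Z)_{\mathrm{red}}$ are bounded.
\end{lems}
\begin{proof}
Integral subschemes of $\P^N$ are bounded exactly when their degrees are, by Chow's theorem \cite[Lemme 2.4]{FGA}. Intersection with $U_i$, closure, inverse image and reduction can all be spread out. Properness of a fiber is a constructible condition, by Chow's lemma and \cite[9.6.1]{EGA}, so the resulting families may be taken proper.
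\end{proof}

\subsection{A Todd class on the coarse space}\label{S:todd}

The functor $\pi_*$ can kill sheaves, and it need not be exact. We correct it by a $K$-theory class which is locally the regular representation divided by its rank. This is a version of the projection onto the geometric part of $K$-theory studied by Vistoli and To\"en \cite{V,To}.

A \emph{chart} consists of an \'etale map $U\to M$ with $U$ affine, and a finite flat cover $p:Z\to Y_U$ by a scheme, of constant degree $n$, such that $p^*p_*\O_Z$ is free. The map $q:Z\to U$ is then finite.

Charts form a Nisnevich cover of $M$. Indeed, $Y$ has a quasi-finite flat cover by an affine scheme \cite[\S7]{R}. Over the henselization of $M$ at a point, the finite part of this cover is semilocal and is a finite flat cover of the stack. Vector bundles of constant rank on it are free, and it extends to a chart.

Given a chart, put $P=(p_*\O_Z)^\vee$. The projection formula gives
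\begin{equation}\label{E:chart}
R\Hom(P,F)=R\Gamma(Z,p^*F),\qquad P\otimes P\cong P^{\oplus n}.
\end{equation}
Thus $P$ is a projective generator of the category of quasi-coherent sheaves on $Y_U$, and a compact generator of $D_{qc}(Y_U)$. The same holds after any affine base change.

For $U\to M$ separated, \'etale and of finite type, let $K(U)$ be the rational Grothendieck group of the compact objects of $D_{qc}(Y_U)$. Compact objects form a tensor ideal among perfect complexes, so $K(U)$ is a commutative ring, possibly without unit. On a chart, $[P]/n$ is idempotent.

\begin{lems}\label{L:idempotent}
There is a unique idempotent $e\in K(M)$ which restricts to $[P]/n$ on every chart.
\end{lems}
\begin{proof}
Let $W\subset U$ be open with reduced complement $D$, and let $U'\to U$ be separated, \'etale, of finite type, and an isomorphism over $D$. By \cite[Theorem A and \S\S3--5]{HR2}, $D_{qc}(Y_U)$ is compactly generated, its subcategory of objects supported over $D$ is generated by compact objects, and this subcategory is unchanged by pullback to $U'$. Write $\ms T_D$ for its compact objects. The localization theorem \cite{Schl} gives an exact sequence
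\[
K_0(\ms T_D)_\Q\to K(U)\to K(W)\to K_{-1}(\ms T_D)_\Q,
\]
and a compatible one for $U'$ with the same outer terms. This has two consequences.
\begin{enumerate}
\item[(a)] Classes on $W$ and $U'$ which agree on $W\times_UU'$ come from a class on $U$.
\item[(b)] If $x,y\in K(U)$ satisfy $x|_W=0$ and $y|_{U'}=0$, then $xy=0$. Indeed, $x$ comes from $K_0(\ms T_D)_\Q$, on which $y$ acts by zero.
\end{enumerate}
Given a Nisnevich cover of $U$, Noetherian induction provides opens $\emptyset=W_0\subset\dots\subset W_m=U$ such that each $W_{i-1}\subset W_i$ fits into such a square, with $U'_i$ open in a member of the cover. By (b), a class which vanishes Nisnevich locally is nilpotent. The difference $x$ of two idempotents satisfies $x^3=x$, so idempotents which agree locally are equal. This proves uniqueness.

For two charts we have $P^{\oplus n'}\cong P\otimes P'\cong P'^{\oplus n}$ Zariski locally on $U\times_MU'$, since $p^*P'$ and $p'^*P$ are free over its local rings. So the two idempotents agree there. Now apply the above filtration to the cover of $M$ by charts, and suppose that $e$ has been constructed on $W_{i-1}$. By (a), it glues with the idempotent on $U_i'$ to a class $x\in K(W_i)$. By (b), $(x^2-x)^2=0$. Hence $3x^2-2x^3$ is an idempotent with the same two restrictions, and we conclude by induction.
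\end{proof}

For a separated algebraic space $N$ of finite type over a field, the Riemann-Roch theorem gives an isomorphism $\tau_N:G_0(N)_\Q\to A_*(N)_\Q$. It commutes with proper pushforward and sends a sheaf of dimension at most $d$ to its fundamental $d$-cycle plus lower terms. See \cite[\S18.3]{F} for schemes, and \cite{G} and \cite[\S\S3--4]{EG} for spaces.

The map $\tau_N$ commutes with field extension. For $N$ proper over a discrete valuation ring it also commutes with specialization. Indeed, Chow's lemma and covariance reduce both assertions to the quasi-projective case. There $\tau$ is given by the localized Chern character of a locally free resolution, which has these properties \cite[\S\S18.1--18.3, 20.3]{F}.

Let $R$ be a field or a discrete valuation ring over $S$. Let $F$ be coherent on $Y_R$ with proper support, and let $N\subset M_R$ be the image of this support. For a compact object $C$ on $Y$, the complex $R\pi_*R\shom(C_R,F)$ is supported on $N$. It is bounded and coherent, because on a chart $C$ lies in the thick subcategory generated by $P$, and for $P$ the complex is $q_*p^*F$. Its class is additive in $C$ and in $F$. Taking $C=e$ gives
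\[
\Phi(F)\in G_0(N)_\Q,\qquad \Phi(F)|_U=\tfrac1n[q_*p^*F]\quad\text{on each chart.}
\]
When $R$ is a field, we define $\tau(F)\in B_*(M/S)$ to be the image of $\tau_N(\Phi(F))$.

If $V$ is an integral component of the support of $F$, let $m_V(F)$ be the multiplicity of $F$ along $V$, computed on a smooth cover.

\begin{props}\label{P:todd}
The class $\tau(F)$ is additive in exact sequences and locally constant in flat families. If $\dim F\leq d$, then $\tau_j(F)=0$ for $j>d$, and $\tau_d(F)$ is the class of the cycle
\[
\cyc F_d=\sum_{\dim V=d}m_V(F)\,c_V\,[\pi(V)].
\]
Here the $c_V$ lie in a finite set of positive rational numbers depending only on $Y$. For flat families of dimension at most $d$, the cycle $\cyc F_d$ commutes with field extension and specialization.
\end{props}
\begin{proof}
Additivity and compatibility with field extension are clear. Let $F$ be flat over a discrete valuation ring with fraction field $K$ and residue field $k$. The sequence $0\to F\to F\to F_k\to0$ given by a uniformizer shows that $\Phi(F_K)$ specializes to $\Phi(F_k)$. So their images under $\tau_N$ correspond under specialization. This proves local constancy. When the fibers of $N$ have dimension at most $d$, the equality in dimension $d$ is an equality of cycles.

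It remains to compute the top term. Choose a chart and a point $u\in U_k$ over the generic point of $\pi(V)$. The coefficient of $\pi(V)$ is $1/n$ times the length of $(q_*p^*F)_u$. By additivity we may assume that $F$ is an $\O_V$-module. It is then generically locally free of rank $m_V(F)$. This gives the formula, with $c_V=\frac1n\dim_{\kappa(u)}(q_*p^*\O_V)_u$. The last vector space is a nonzero quotient of a fiber of $q_*\O_Z$. As finitely many charts cover $M$, only finitely many values occur.
\end{proof}

In particular, $\tau$ takes finitely many values on a bounded set.

\subsection{$\quot$ spaces}

On a scheme one would now filter by sheaves of rank one. On a stack the simple objects at a generic point may have higher rank, and they need not stay simple in a family. The next lemma is a substitute.

\begin{lems}\label{L:filter}
Let $(V,W)$ range over a bounded set of pairs, where $V\subset Y_k$ is proper and integral of dimension $d$ and $W$ is a coherent $\O_V$-module. There are an integer $a>0$, a bounded set $\ms G$, and filtrations of the $W$ of bounded length with bounded terms, with the following property. For every quotient $F$ of a graded piece, there is a subsheaf $G\subset F^{\oplus a}$ with $G\in\ms G$ and $\dim(F^{\oplus a}/G)<d$.
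\end{lems}
\begin{proof}
We may replace $a$ by a multiple, so we can argue by spreading out over an integral base $T$. Let $N\subset M_T$ be the image of $V$. We may assume that $V$ and $N$ have geometrically integral fibers. Since charts form a Nisnevich cover, a dense affine open $U\subset N$ lifts to a chart. By \eqref{E:chart}, coherent sheaves on $V_U$ are then the finite modules over the finite $\O(U)$-algebra $\Lambda=\End(P|_{V_U})$, compatibly with base change on $U$.

On the geometric generic fiber, choose a composition series of the module corresponding to $W$ at the generic point of $U$. It gives a filtration of $W$ in which each graded piece is either torsion, or torsion-free with simple generic module. Spread this out. For the torsion piece take $G=0$. Let $C$ be one of the other pieces.

The image of $\Lambda$ in the endomorphisms of the simple module is a simple algebra, hence an Azumaya algebra over a field. After changing $T$ and shrinking $U$, the action of $\Lambda$ on $C|_U$ therefore factors through an Azumaya algebra on a scheme which is finite and flat over $U$ and has geometrically integral fibers over $T$. It follows that, for every geometric point $s$ of $T$, the generic module of $C_s$ is a sum of copies of one simple module.

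Choose generators $\phi_1,\dots,\phi_m$ of the $\O(U)$-module $\End(C|_U)$. Choose a subsheaf $C'\subset C$, equal to $C$ over $U$, such that the $\phi_i$ extend to maps $C'\to C$. After shrinking $T$, each $C'_s$ is torsion-free and the $\phi_i$ generate $\End(C_s|_{U_s})$.

Let $a$ be the rank of $C$, and let $F$ be a quotient of $C_s$ of rank $r\leq a$. Generically, $F^{\oplus a}\cong C_s^{\oplus r}$, and every map $C_s\to F$ lifts to an endomorphism of $C_s$. Consider the maps $(C'_s)^{\oplus r}\to F^{\oplus a}$ whose entries are $k$-linear combinations of the composites $C'_s\xrightarrow{\phi_i}C_s\to F$. They span the space of generic maps over the field $k(U_s)$. Being a generic isomorphism is the nonvanishing of a determinant, and $k$ is infinite, so one of these maps is a generic isomorphism. It is injective because $C'_s$ is torsion-free. Take $G=(C'_s)^{\oplus r}$.
\end{proof}

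\begin{thms}\label{T:quot}
Suppose that $M/S$ has bounded cycle classes. A dominated set of sheaves on which $\tau$ takes finitely many values is bounded.
\end{thms}
\begin{proof}
We use induction on a bound $d$ for the dimension of the sheaves $F$ in the set, starting with $d=-1$. Write $F$ as a quotient of a sheaf $W$ from a bounded set. By \ref{P:todd}, a fixed multiple of $\cyc F_d$ is an effective $\Z$-cycle lying in one of finitely many classes. So its degree is bounded. By \ref{L:chow}, the $d$-dimensional components $V_1,\dots,V_r$ of the support of $F$ are bounded. Their number is bounded as well, and the multiplicities $m_{V_i}(F)$ are at most a constant $\ell$.

Let $I_i$ be the ideal of $V_i$. Filter $W$ by multiplying $\ell$ times by $I_1$, then $\ell$ times by $I_2$, and so on. The terms are bounded by \ref{L:ops}, since $I_iW'=\ker(W'\to W'\otimes\O_{V_i})$. The last term maps onto a subsheaf of $F$ of dimension less than $d$. Each other graded piece is a module over some $\O_{V_i}$, and we refine it using \ref{L:filter}.

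The image filtration on $F$ has bounded length, and its graded pieces $F_j$ are dominated. For a fixed $a$, there are bounded subsheaves $G_j\subset F_j^{\oplus a}$ such that
\[
E=\bigoplus_jF_j^{\oplus a}/G_j
\]
has dimension less than $d$. The sheaves $E$ are dominated, and $\tau(E)=a\tau(F)-\sum_j\tau(G_j)$ takes finitely many values. By induction they are bounded. Now \ref{L:ops} shows in turn that the $F_j^{\oplus a}$, the $F_j$ and the $F$ are bounded.
\end{proof}

\begin{remarksub}
Under the same hypothesis it follows that $\quot_{Y/S}(F)$ is a disjoint union of proper algebraic spaces whenever $F$ has proper support, since the valuative criterion always holds for $\quot$. For tame Deligne-Mumford quotient stacks with projective coarse space this is due to Olsson and Starr \cite{OS}.
\end{remarksub}

\section{Applications to branchvarieties}

We identify a branchvariety $f:X\to Y_T$ with the algebra $A=f_*\O_X$. Algebra structures on a sheaf form a closed subspace of the space of pairs of maps $A\otimes A\to A$ and $\O\to A$, and reducedness of the geometric fibers is an open condition \cite[\S\S2.1, 3.1]{L}. Hence $\br_{Y/S}$ is algebraic with affine diagonal, and $\br_{Y/S}\to\coh_{Y/S}$ is of finite type.

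\subsection{Limits and invariants}

The arguments here adapt those of \cite[\S\S1--2]{AK} and \cite[\S3.2]{L}.

\begin{lems}\label{L:closed}
Let $R$ be a normal Noetherian domain with fraction field $K$. A flat $R$-algebra $B$ with reduced fibers is integrally closed in $B\otimes K$.
\end{lems}
\begin{proof}
Suppose that $R$ is a discrete valuation ring with uniformizer $\varpi$. If $x\in B$ and $x/\varpi^n$ is integral with $n>0$, then $x$ is nilpotent modulo $\varpi$, so $x\in\varpi B$. Induction on $n$ settles this case. In general, for $0\neq a\in R$, the ring $R/a$ embeds in the product of the $R_{\mathfrak p}/a$ over the finitely many primes of height one containing $a$. Tensoring with $B$ reduces us to the first case.
\end{proof}

\begin{props}\label{P:limits}
The stack $\br_{Y/S}$ has finite diagonal. If $Y$ is proper over $S$, then every closed substack of $\br_{Y/S}$ of finite type is proper over $S$.
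\end{props}
\begin{proof}
Integral closure commutes with smooth base change. So by \ref{L:closed}, a family $A$ over a discrete valuation ring $R$ is the integral closure of $\O_{Y_R}$ in $A_K$. Generic isomorphisms therefore extend uniquely. The diagonal is thus proper and affine, hence finite.

Now let $Y$ be proper, let $R$ be complete, and let $A_K$ be given. The reduced fiber theorem \cite[Theorem 2.1$'$]{BLR} applies to any flat $R$-algebra $B$ of finite type with $B\otimes K$ geometrically reduced. It says that, after a finite extension of $K$, the integral closure of $B$ in $B\otimes K$ is finite over $B$ and has geometrically reduced fibers. Apply this to a finite model of $A_K$ on a smooth affine cover of $Y_R$. After the extension, the integral closure of $\O_{Y_R}$ in $A_K$ is a family of branchvarieties. This verifies the valuative criterion.
\end{proof}

For a branchvariety $f:X\to Y_k$ with irreducible components $X_j$, put
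\[
t(X)=\tau(f_*\O_X),\qquad z(X)=\sum_j\cyc{f_*\O_{X_j}}_{\dim X_j},
\]
and let $b(X)\in B_*(M/S)$ be the class of the cycle $z(X)$.

\begin{lems}
The classes $b(X)$ and $t(X)$ are locally constant in families.
\end{lems}
\begin{proof}
For $t$ this is \ref{P:todd}. For $b$, let $X$ be a family over a discrete valuation ring and fix $d$. Let $X'$ be the closure of the union of the components of $X_K$ of dimension greater than $d$, and let $I$ be its ideal. Then $I$ and $X'$ are flat, the fibers of $I$ have dimension at most $d$, and $\cyc{f_*I_K}_d=z(X_K)_d$.

The sheaf $I_k$ is an ideal of the reduced stack $X_k$, so its support is a union of components. Every component of $X'_k$ has dimension greater than $d$, so $I_k$ is the unit ideal at the generic point of each $d$-dimensional component of $X_k$. Hence $\cyc{f_*I_k}_d=z(X_k)_d$, and \ref{P:todd} applies.
\end{proof}

\subsection{Reduced algebras as subsheaves}

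The following is a weak form, valid for singular and inseparable covers, of the positivity found by Lazarsfeld \cite{La}. The combination of Frobenius and regularity in its proof is familiar from work on Fujita's conjecture \cite{K}.

\begin{lems}\label{L:trivial}
Let $k$ be algebraically closed. A reduced torsion-free coherent algebra $A$ of rank $\rho$ on $\P^m_k$ embeds as a module in $\O^{\oplus\rho}$.
\end{lems}
\begin{proof}
It suffices to show that global sections generate $A^\vee$ at the generic point. In characteristic $p$, let $\sigma$ be the $j$th power of the absolute Frobenius of $\P^m$, and put $D=\shom(A,\omega_{\P^m})$. The map $A\to\sigma_*A$ is injective, as $A$ is reduced. By duality we obtain a generically surjective map
\[
(\sigma_*D)(m+1)\to D(m+1)=A^\vee.
\]
For $1\leq i\leq m$ and $j\gg0$, Serre vanishing gives
\[
H^i\bigl((\sigma_*D)(m+1-i)\bigr)=H^i\bigl(D(p^j(m+1-i))\bigr)=0.
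\]
So the source is $0$-regular, and hence globally generated.

In characteristic $0$, descend $A$ to a domain of finite type over $\Z$. After localizing, the fibers of $A$ are geometrically reduced and torsion-free, and the formation of $A^\vee$ and $H^0(A^\vee)$ commutes with base change. The cokernel of $H^0(A^\vee)\otimes\O\to A^\vee$ vanishes at the generic point of a closed fiber. By Nakayama's lemma it vanishes generically.
\end{proof}

\begin{props}\label{P:embed}
Let $V$ range over a bounded set of proper integral substacks of geometric fibers of $Y$, and fix $r$. The reduced torsion-free coherent $\O_V$-algebras of rank at most $r$ embed as modules in members of a bounded set.
\end{props}
\begin{proof}
First fix $V$. By Chow's lemma there is a birational map $N'\to N=\pi(V)$ with $N'$ projective. Choose an integral affine scheme $U\subset\P^l$ with a smooth map to $V$, lying over the open set where $N'\to N$ is an isomorphism. By Zariski's Main Theorem \cite[16.5]{LMB}, $U$ is a dense open in an integral stack $V'$ finite over $V\times N'\times\P^l$. The map $u:V'\to V$ is proper, representable, and smooth on $U$. The map $V'\to N'\times\P^l$ is proper and quasi-finite, because $V'$ maps into $(V\times_NN')\times\P^l$. Projecting its image gives a proper quasi-finite surjection $h:V'\to\P^m$.

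Choose a finite surjection $p:Z\to V'$ from an integral scheme \cite[Theorem 2.7]{EHKV}. Then $q=hp$ is finite. Over the generic point of $\P^m$, the stack $V'$ is the spectrum of a field. Since $h_*\shom(p_*\O_Z,\O)(c)$ is globally generated for large $c$, there is a generically injective map
\[
\alpha:p_*\O_Z\to h^*\O(c)^{\oplus n}
\]
for some $c$ and $n$. Let $D$ be the sheaf on $Z$ with $q_*D=\shom(q_*\O_Z,\O(c))$.

Now let $A$ be an algebra as in the statement, and let $A'$ be $u^*A$ modulo torsion. It is reduced because $u$ is generically smooth. So $h_*A'$ is reduced and torsion-free, of rank $\rho\leq r\deg h$. From $\alpha$ and \ref{L:trivial} we get a generically injective map
\[
q_*p^*A'=h_*(A'\otimes p_*\O_Z)\to(h_*A')(c)^{\oplus n}\to\O(c)^{\oplus\rho n}.
\]
Its adjoint gives a generically injective map $(up)^*A\to D^{\oplus\rho n}$. As $up$ is dominant and $A$ is torsion-free, the corresponding map $A\to(up)_*D^{\oplus\rho n}$ is injective.

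The objects $V'$, $Z$, $h$, $\alpha$ and $D$ do not depend on $A$, and the properties required of them are constructible. The formation of $(up)_*D$ commutes with base change over a dense open of an integral base, since $up$ is proper and representable. The result follows by spreading out.
\end{proof}

\subsection{The proof of \ref{T:main}}

\begin{lems}\label{L:product}
If $M/S$ has bounded cycle classes, so does $M\times\P^n/S$.
\end{lems}
\begin{proof}
Use the strata $U_i\times\P^n$ with their Segre embeddings. Let $z$ be an effective $d$-cycle, and let $L_j\subset\P^n$ be a general linear subspace of codimension $j$. For each component $Z$ of $z$, the generic points of $Z\cdot L_j$ lie in the same stratum as that of $Z$. The same is true for the closure of this stratum of $Z$ in $\P^N\times\P^n$. Expanding the Segre class therefore gives
\[
\deg z=\sum_j\binom dj\deg\bigl(\mathrm{pr}_{M*}(z\cdot L_j)\bigr).
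\]
The cycles on the right are effective. Their classes depend only on the class of $z$, since Chern classes and proper pushforward commute with field extension and specialization.
\end{proof}

\begin{proof}[Proof of \ref{T:main}]
Suppose that $M/S$ has bounded cycle classes, and let $X$ range over the geometric points of $\br^{b,t}_{Y/S}$. A fixed multiple of $z(X)$ is an effective $\Z$-cycle of fixed class, so it has bounded degree. By \ref{P:todd} and \ref{L:chow}, the number of components $X_j$, their images in $Y$, and their degrees over these images are bounded. Since $A=f_*\O_X$ embeds in $\bigoplus_jf_*\O_{X_j}$, \ref{P:embed} gives an inclusion $A\subset W$ with $W$ in a bounded set.

The class $\tau(W/A)=\tau(W)-t$ takes finitely many values. So the sheaves $W/A$ are bounded by \ref{T:quot}, and the sheaves $A$ are bounded by \ref{L:ops}. Thus $\br^{b,t}_{Y/S}$ maps into a quasi-compact open substack of $\coh_{Y/S}$, and is of finite type. Together with \ref{P:limits} and \ref{L:product}, this proves the first assertion and shows that (1) implies (2). Clearly (2) implies (3).

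Assume (3). We use a cancellation like the one in \cite[Example 1.1]{AK}. Choose an integer $\nu>0$ such that all $\nu/c_V$ are integers. Let $z=\sum m_i[\pi(V_i)]$ be an effective $\Z$-cycle on a geometric fiber $M_k$, of a fixed class $\beta$. Put $W=(Y_k)_{\mathrm{red}}\times\P^1$. Let $Z\subset W$ be the union of $\nu m_i/c_{V_i}$ copies of each $V_i$, all placed over distinct points of $\P^1$. The algebra
\[
(\O_W\times_{\O_Z}\O_W)\times\O_Z
\]
is reduced. The branchvariety $X$ which it defines consists of two copies of $W$ glued along $Z$, together with a separate copy of $Z$. The first factor is the kernel of a surjection $\O_W^{\oplus2}\to\O_Z$, and $Z$ contains no component of $W$. Hence
\[
t(X)=2t(W),\qquad b(X)=2b(W)+\nu\,[\beta\times\mathrm{pt}].
\]
The stacks $W$ are bounded, so these invariants take finitely many values. By (3), all the $X$ occur in one family of finite type. Spreading out their components shows that $\deg z(X)$ is bounded. Therefore $\deg z$ is bounded, which proves (1).
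\end{proof}

\begin{remarksub}
The proof of finite type works equally well with any graded quotient of $B_*(M/S)$ in which the effective cycles of each class are still bounded. If $M$ has an $S$-ample sheaf $L$, the rational numbers $L^d\cdot b_d(X)$ and $L^d\cdot t_d(X)$ therefore suffice to bound $X$. No cover or generating sheaf has to be chosen.
\end{remarksub}

\subsection{Irreducible and connected components}

\begin{proof}[Proof of \ref{T:irred}]
We show that the closure of any point $\xi$ of $\br_{Y/S}$ is proper. We may assume that $S$ is affine. Represent $\xi$ by an algebra $A_K$, with $K$ finitely generated over a residue field of $S$. Choose a smooth cover $U\to Y$ with $U$ closed in $\A^N_S$. As in \cite[\S3.2]{L}, extend the finite $\A^N_K$-scheme defined by $A_K|_U$ to a branchvariety of $\P^N_K$ in which it is schematically dense.

By \ref{T:main}, this is a point of a proper stack with finite diagonal, and that stack has a finite cover by a scheme \cite[Theorem 2.7]{EHKV}. So after a finite extension of $K$, the branchvariety extends to a family over a normal integral proper $S$-scheme $T$ with function field $K$. By flatness, the part of this family over $\A^N_T$ is finite over $U_T$. By \ref{L:closed}, its algebra is the integral closure of $\O_{U_T}$ in $A_K|_U$.

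It follows that the integral closure of $\O_{Y_T}$ in $A_K$ is a family of branchvarieties. Since $\br_{Y/S}$ is separated, the resulting map $T\to\br_{Y/S}$ is proper. Its image is the closure of $\xi$, which is therefore proper over $S$.
\end{proof}

For \ref{T:null} we need two observations about sheaves on spaces.

\begin{lems}\label{L:spaces}
Let $Y$ be a reduced proper algebraic space over a field.
\begin{enumerate}
\item If $Y$ is integral, every element of $G_0(Y)$ of positive rank is the class of a sheaf.
\item Every coherent sheaf $F$ on $Y$ is a quotient, as an $\O_Y$-module, of an ideal in a reduced finite $\O_Y$-algebra.
\end{enumerate}
\end{lems}
\begin{proof}
(1) Write the element as $[G]+\epsilon$, where $G$ has full support and $\epsilon$ is supported in dimension $j<\dim Y$. Modulo classes of smaller dimension, $\epsilon$ is a sum of terms $\pm[\O_V]$ with $V$ integral. Absorb a positive term by adding $\O_V$ to $G$. Absorb a negative term by replacing $G$ with the kernel of a surjection onto an $\O_V$-module of rank one. Now use descending induction on $j$.

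(2) Let $s$ be a section of $F$ over an affine \'etale $U\to Y$. Embed $U$ as a dense open in a reduced finite $g:\overline U\to Y$, and let $F'$ be the sheaf on $\overline U$ with $g_*F'=\shom(g_*\O,F)$. Then $F'|_U=F|_U$, so $s$ extends to a map $I\to F'$, where $I$ is a power of the ideal of $\overline U\setminus U$. Consider the adjoint $g_*I\to F$. The diagonal is open and closed in $\overline U\times_YU$. It splits off a summand $\O_U$ of $(g_*I)|_U$, which maps to $F|_U$ by $s$. A finite sum of such maps is surjective.
\end{proof}

\begin{proof}[Proof of \ref{T:null}]
We may assume that $Y$ is reduced. Let $z\neq0$ be the given cycle. For each component $V$ of $z$, apply \ref{L:spaces}(1) to a multiple of $\tau_V^{-1}[V]$. This produces a sheaf $Q\neq0$ such that $\tau_Y(Q)$ is a multiple of $z$ in $A_*(Y)_\Q$.

The cycle $z$ is a sum of differences $\gamma_s-\gamma_{s'}$, each $\gamma$ being a family of cycles over a smooth connected curve. Apply $\tau^{-1}$ to the generic fiber of $\gamma$, and extend the sheaves which appear to flat families over the curve. Since $\tau_Y$ is injective and commutes with specialization, $[Q]$ is a rational combination of differences $[G_s]-[G_{s'}]$ of members of connected flat families.

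The connected components of $\coh_{Y/k}$ form a monoid under direct sum. Extensions deform to split extensions, so $G_0(Y)$ maps to the group completion of this monoid. We have just shown that the image of $Q$ is torsion. After replacing $Q$ by a direct sum of copies of itself, there is thus a sheaf $R$ such that $R$ and $R\oplus Q$ are joined by a finite chain of flat families over connected affine $k$-schemes of finite type.

There is one coherent sheaf $F$ on $Y$ whose pullback surjects onto each of these families: take coherent subsheaves of their direct images on $Y$. By \ref{L:spaces}(2), we may take $F$ to be an ideal in a reduced finite algebra $C$. The surjections from $F$ onto a given sheaf form an open subset of a vector space. Hence all quotients $F\to R$ and $F\to R\oplus Q$ lie in one connected component of $\quot_{Y/k}(F)$.

Choose distinct nonzero points $s_1,s_2,\dots$ of $\P^1$, and consider the quotients
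\[
G_n=(R\boxtimes\O_0)\oplus\bigoplus_{i=1}^nQ\boxtimes\O_{s_i}
\]
of $F\boxtimes\O$ on $Y\times\P^1$. We pass from $G_n$ to $G_{n+1}$ by deforming $R$ to $R\oplus Q$ over $0$, and then moving the new copy of $Q$ to $s_{n+1}$ inside $\P^1\setminus\{s_1,\dots,s_n\}$. So all the $G_n$ lie in one connected component of the $\quot$ space.

On $Y\times\P^1\times\P^1$, consider the ideal $J=F\boxtimes\O\boxtimes\O(-[0])$ of $C\boxtimes\O\boxtimes\O$. Its restriction to $Y\times\P^1\times0$ is $F\boxtimes\O$. For a quotient $G$ of the latter, put $J_G=\ker(J\to G)$. Then $J^2\subset J_G$, so $\O\oplus J_G$ is a subalgebra of the reduced algebra $\O\times(C\boxtimes\O\boxtimes\O)$, via $(a,x)\mapsto(a,a+x)$. This construction preserves flatness and commutes with base change. Pushing forward along a finite map $\P^1\times\P^1\to\P^2$, we obtain a morphism from the $\quot$ space to $\br_{Y\times\P^2/k}$.

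Suppose that the component containing the images of the $G_n$ were quasi-compact. Taking cokernels of the inclusions $\O\oplus J_{G_n}\subset\O\oplus J$, we would find by \ref{L:ops} that the direct images of the $G_n$ are bounded. But their supports have arbitrarily many connected components.
\end{proof}

\subsection{Spaces with bounded cycle classes}\label{S:examples}

\begin{proof}[Proof of \ref{C:cases}]
The first assertion is part of \ref{T:main}. In case (1), the degree with respect to the ample sheaf factors through $B_d(M/S)$, and it bounds effective cycles by \ref{L:chow}.

In case (2), let $\mu:\Xi\to Y$ be the cover. We may assume that $Y$ is connected, so that the fibers of $\mu$ all have the same dimension $r$. Define a linear form $\lambda$ on $d$-cycles by letting $c_V\lambda(\pi(V))$ be the degree of the $(d+r)$-dimensional part of $\mu^{-1}(V)$. If $\dim F\leq d$, then $\lambda(\cyc F_d)$ is the degree of $\mu^*F$ in dimension $d+r$, which is constant in flat families. By \ref{P:todd}, $\lambda$ factors through $B_d(M/S)$. A bound on $\lambda(z)$, for $z$ effective, bounds the sum of the multiplicities of $z$. It also exhibits each component as the image of a subvariety of $\Xi$ of bounded degree. Now apply \ref{L:chow}. (Neither of these two arguments uses properness of $Y$.)

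In case (3) only curves need attention. A resolution $M'\to M$ is a smooth proper surface, so it has an ample divisor $H$. The intersection form on the exceptional curves $E_i$ is negative definite. There are therefore rational $a_i\geq0$ such that $H'=H+\sum a_iE_i$ is orthogonal to all $E_i$. Let $z'$ be the strict transform of a $1$-cycle $z$. Algebraic equivalences lift to $M'$ up to exceptional curves, so $H'\cdot z'$ depends only on the class of $z$. If $z$ is effective, then $H\cdot z'\leq H'\cdot z'$, and this bounds $z$.
\end{proof}

We finish with two situations in which our results decide exactly when the connected components are proper. Let $k$ be algebraically closed.

\begin{props}\label{P:exact}
\begin{enumerate}
\item Let $Y$ be a smooth complete toric variety over $k$. The connected components of $\br_{Y\times\P^2/k}$ are proper if and only if $Y$ is projective.
\item Let $Y$ be a proper algebraic space over $k$. Suppose that $g:Y\to N$ is a map to a projective scheme which contracts integral curves $C_1,\dots,C_r$ and is quasi-finite elsewhere. The following are equivalent:
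\begin{enumerate}
\item $Y$ has bounded cycle classes;
\item the connected components of $\br_{Y\times\P^2/k}$ are proper;
\item no nonzero effective combination of the $C_i$ is algebraically equivalent to zero.
\end{enumerate}
\end{enumerate}
\end{props}
\begin{proof}
(1) If $Y$ is not projective, no divisor is positive on all of the finitely many invariant curves. Some nonzero effective combination of these curves is then numerically trivial, and hence rationally trivial. Apply \ref{T:null}. The converse is \ref{C:cases}.

(2) By \ref{T:main} and \ref{T:null}, we need only show that (c) implies (a). Let $z$ range over the effective cycles in a class of positive dimension. Write $z=z'+\sum n_iC_i$, where $z'$ involves no $C_i$. Then $g_*z'$ has fixed degree, and each component of $z'$ is a component of the inverse image of its image. So the $z'$ are bounded, and $\sum n_iC_i$ lies in finitely many classes. If infinitely many vectors $(n_i)$ had the same class, then two of them would be comparable by Dickson's lemma. Their difference would contradict (c).
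\end{proof}

\begin{examples}\label{E:ceresa}
Let $C$ be a complex curve of genus $3$. Embed it in its Jacobian $J$ as a curve $C^+$ disjoint from $C^-=-C^+$. Form $N$ by gluing $C\times\P^1$ to $J$, identifying $C\times\infty$ with $C^+$ and $C\times0$ with $C^-$ by the embedding and its negative. A symmetric ample sheaf $L$ on $J$ glues with $L|_C\boxtimes\O(1)$, so $N$ is projective. Form $Y$ in the same way from the blowup $\Sigma$ of $C\times\P^1$ at a point of $C\times0$, using the strict transform of $C\times0$.

The map $Y\to N$ contracts only the exceptional curve $E$, which is algebraically equivalent on $Y$ to $C^+-C^-$. So $E$ is homologically trivial, and $Y$ is not projective. The group $B_1(Y)$ is the quotient of $B_1(J)\oplus B_1(\Sigma)$ by the two gluing relations. The two curves are independent in $B_1(\Sigma)$, so $B_1(J)$ injects into $B_1(Y)$.

For very general $C$, the cycle $C^+-C^-$ has infinite order modulo algebraic equivalence \cite{Ce}. By \ref{P:exact}, $Y$ then has bounded cycle classes, and $\br_{Y\times\P^n}$ has proper connected components for every $n\geq0$. For hyperelliptic $C$ the cycle is algebraically trivial, and $\br_{Y\times\P^2}$ has a component which is not quasi-compact. Thus algebraic equivalence cannot be replaced by homological equivalence in these criteria.
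\end{examples}

\end{document}
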